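\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\rep}[2]{(\mathbf{#1},\mathbf{#2})}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A Calculable Negative $S$ Parameter from\\ Strong Supersymmetric Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an asymptotically free supersymmetric gauge theory whose strong dynamics breaks electroweak symmetry and gives a calculable, negative $S$ parameter. The theory has a unique supersymmetric vacuum, with exact custodial symmetry and no pseudo Nambu-Goldstone bosons. The negative sign comes from a composite vector resonance, and Seiberg duality shows that this contribution dominates all others by a logarithm that can be made arbitrarily large. The model contains a constituent in the $\rep23$ of $SU(2)_L\times SU(2)_R$. We show that in supersymmetric QCD smaller representations always give $S\ge0$ at leading order in a weakly coupled description. One variant of the model obeys both Weinberg sum rules and still has $S<0$. In another, the vacuum with soft supersymmetry breaking is found in closed form, and contains a 125~GeV Higgs boson with standard couplings at tree level.
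\end{abstract}

\section{Introduction}
Strong dynamics is one of the few known explanations for the smallness of the weak scale, and its most persistent difficulty is the $S$ parameter \cite{PT}. The strong resonances give a positive contribution to $S$ in QCD-like technicolor, in a recent lattice study of a nearly conformal theory \cite{LatKMI}, and in five-dimensional models within their range of validity \cite{BPR,ACGR}. Agashe, Cs\'aki, Grojean and Reece \cite{ACGR} gave a general plausibility argument for this sign. They suggested that $S<0$ might be impossible, while stressing that they had no proof.

Supersymmetry (SUSY) is a natural place to look for an exception. Luty, Terning and Grant \cite{LTG} proposed that electroweak symmetry is broken by a strong supersymmetric `$S$-color' force (see also Ref.~\cite{CK}). They observed that the usual arguments for $S>0$ fail when the constituents are scalars. Since the K\"ahler potential of their models is unknown, they could only estimate $S\sim\pm0.3$, and they had to assume that the desired vacuum exists after SUSY breaking.

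In this paper we construct an $S$-color model in which both the vacuum and $S$ can be computed, and $S$ is negative. The gauge group is $Sp(2N)$ with $N\ge4$, and it becomes strong at a scale $\Lambda$. The $S$-colored fields have electroweak-invariant masses $m_L,m_R\ll\Lambda$. We find
\begin{equation}\label{main}
S=-\frac{N-3}{9\pi}\,x(3+x)\,\ln\frac{\Lambda}{m_R}+O\!\left(\ln\ln\frac{\Lambda}{m_R}\right),
\end{equation}
where $x$ can be given any fixed value between 0 and 1 by the choice of $m_L/m_R$. This is the full contribution of the symmetry breaking sector, with the standard-model gauge fields treated as external sources. Our non-perturbative input is Seiberg duality \cite{Seiberg,IP} and the known moduli spaces of SUSY QCD \cite{deform}. We do not assume resonance saturation or a large-$N$ limit.

Several developments of the $S$-color idea should be compared with this result. The `fat Higgs' model \cite{fat} has a calculable vacuum, but its strong resonances decouple. Superconformal technicolor \cite{SCTC} keeps them at the TeV scale, and their contribution to $S$ remains uncertain. The recent framework of Ref.~\cite{AGRS} treats the strong sector by power counting. We take from Refs.~\cite{Komargodski,AB} the identification of magnetic gauge bosons with $\rho$ mesons, and from Refs.~\cite{ISS,Craig,CST} the use of quark masses to Higgs the magnetic group. Refs.~\cite{Craig,CST} apply this to electroweak symmetry breaking. Removing unwanted mesons with elementary partners is also standard \cite{fat,CST}.

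Two known sources of negative $S$ with custodial symmetry are close to ours. The first is loops of split scalar multiplets, found by Dugan and Randall \cite{DR} and realized with pseudo Nambu-Goldstone bosons by Luty and Sundrum \cite{LS}. Our choice of representation rests on the group theory used in those papers. In Ref.~\cite{LS}, however, the splittings come from non-renormalizable operators, and the loops must overcome a positive resonance contribution estimated from QCD. The second is effective Lagrangians for vector resonances with suitably chosen coefficients \cite{HS,DRV}. In particular, De Curtis, Redi and Vigiani \cite{DRV} obtain $S<0$ from interactions that are non-local in theory space. That approach leaves open whether any microscopic theory produces the required coefficients. To our knowledge, ours is the first strongly coupled gauge theory that is shown to do so.

The mechanism has a cost. Unlike the models of Ref.~\cite{LTG}, ours has too much charged matter for perturbative unification.

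Section 2 defines the model and finds its vacuum. Section 3 adds SUSY breaking and obtains a light Higgs. In Section 4 we derive Eq.~\eqref{main}, and show why the usual choices of constituents give the opposite sign. Section 5 describes variants that obey the Weinberg sum rules or have no input masses, and we conclude in Section 6.

\section{A Calculable Model}
The symmetry of the model is
\begin{equation}
Sp(2N)_{\rm SC}\times SU(2)_L\times SU(2)_R,\qquad N\ge4,
\end{equation}
in the convention $Sp(2)=SU(2)$. Hypercharge is the third generator of $SU(2)_R$. The $S$-colored fields are fundamentals of $Sp(2N)$, and transform under $SU(2)_L\times SU(2)_R$ as
\begin{equation}
T_L\sim\rep23,\qquad T_R\sim\rep12,\qquad T_0\sim(N-1)\times\rep12 .
\end{equation}
There are $2N+6$ fundamentals in all. The mesons $M\sim TT$ are antisymmetric in flavor, and we label them by
\begin{equation}
\begin{aligned}
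B_R&\sim T_RT_R, & B_L&\sim(T_LT_L)_{\rep11}, & X_0&\sim T_0T_R,\\
M_H&\sim(T_LT_R)_{\rep22},\quad & X&\sim(T_LT_R)_{\rep24}.\quad &&
\end{aligned}
\end{equation}
The remaining mesons are $(T_LT_L)_{\rep15}$, $(T_LT_L)_{\rep33}$, $T_0T_L$ and $T_0T_0$, which we call $M_\Sigma$ collectively. We add $S$-color singlets $H\sim\rep22$ and $\Sigma$, conjugate to $M_H$ and $M_\Sigma$. The superpotential is
\begin{equation}\label{Wel}
W=m_LT_LT_L+m_RT_RT_R+\lambda_HHT_LT_R+\lambda_\Sigma\Sigma\,(TT)_\Sigma ,
\end{equation}
with a nonzero coupling $\lambda_\Sigma$ for each irreducible part of $\Sigma$. Quarks and leptons have ordinary Yukawa couplings to the two doublets in $H$, so the GIM mechanism operates as in Ref.~\cite{LTG}. We set the squark and slepton fields to zero throughout.

The model has an anomaly-free $U(1)_R$ symmetry with
\begin{equation}
R(T_L)=R(T_R)=1,\qquad R(T_0)=-\frac{2}{N-1},\qquad R(H)=0 .
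\end{equation}
This forbids a $\mu$ term for $H$ and any mass for $T_0$. With the standard-model couplings turned off, the one-loop running is
\begin{equation}
8\pi^2\frac{d\ln g_{\rm SC}^2}{d\ln Q}=-2Ng_{\rm SC}^2,\qquad
8\pi^2\frac{d\ln \lambda_{H,\Sigma}^2}{d\ln Q}=-(2N+1)g_{\rm SC}^2+O(\lambda_{H,\Sigma}^2).
\end{equation}
Small ratios $\lambda_{H,\Sigma}/g_{\rm SC}$ therefore decrease in the ultraviolet, and all couplings are asymptotically free.

Classically the origin of field space is a vacuum, and electroweak symmetry is unbroken there. We now show that the strong dynamics removes this vacuum.

We use the duality of Intriligator and Pouliot \cite{IP}. It states that $Sp(2N)$ with $2N_f$ fundamentals has the same infrared physics as $Sp(2N_f-2N-4)$ with $2N_f$ fundamentals $q$, singlets $M$, and superpotential $Mqq$. Here $N_f=N+3$, so the magnetic group is $SU(2)_\rho$ with $N+3$ flavors. It is infrared free for $N\ge4$. The K\"ahler potential is then canonical, up to corrections suppressed by powers of fields over $\Lambda$.

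We write $q_R$ as a $2\times2$ matrix and $q_L$ as three $2\times2$ matrices $q_L^k$. Under $SU(2)_\rho\times SU(2)_L\times SU(2)_R$,
\begin{equation}
q_R\to U_\rho\, q_RU_R^\dagger,\qquad q_L^k\to O^{kl}\,U_L\,q_L^lU_\rho^\dagger,\qquad U_R^\dagger\tau^kU_R=O^{kl}\tau^l .
\end{equation}
The bidoublet part of $q_Lq_R$ is $-iq_L^kq_R\tau^k/\sqrt3$. In terms of canonically normalized fields, Eq.~\eqref{Wel} becomes
\begin{equation}\label{Wmag}
\begin{aligned}
W={}&y_RB_R\left(\det q_R-\tfrac14f_R^2\right)+y_LB_L\Big(\sum_k\det q_L^k-\tfrac14f_L^2\Big)\\
&+y_0X_0\,q_0q_R+y_XX\,(q_Lq_R)_{\rep24}\\
&+M_H\left[y_H(q_Lq_R)_{\rep22}-\mu_HH\right]+M_\Sigma\left[y_\Sigma(qq)_\Sigma-\mu_\Sigma\Sigma\right].
\end{aligned}
\end{equation}
Here $y_{L,R}f_{L,R}^2\propto m_{L,R}\Lambda$ and $\mu_{H,\Sigma}\propto\lambda_{H,\Sigma}\Lambda$. We choose phases so that these parameters are positive. The constants of proportionality are unknown, but we will not need them.

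We first check that no vacuum is missed by treating Eq.~\eqref{Wmag} classically. In any SUSY vacuum of the electric theory, the $\Sigma$ equations give $\avg{T_0T_L}=\avg{T_0T_0}=0$. The variation $\delta T_R\propto T_0$ is not anomalous, and its Ward identity sets $m_R\avg{T_0T_R}$ proportional to $\lambda_H\avg{H}\avg{T_0T_L}=0$. All mesons containing $T_0$ therefore vanish, and $\avg M$ leaves at least $N-1\ge3$ magnetic flavors massless. An $SU(2)$ theory with three or more massless flavors has its classical moduli space \cite{deform}, so the classical equations suffice.

The $B_R$ equation fixes $\det q_R\neq0$, and a complexified $SU(2)_\rho$ transformation sets $q_R=\frac12f_R\mathbf 1$. The $X_0$ equation then gives $q_0=0$. The $X$ equation removes the $\rep24$ part of $q_L$, leaving
\begin{equation}\label{qL}
q_L^k=\frac{i}{\sqrt3}\,\Pi\,\tau^k
\end{equation}
for some bidoublet $\Pi$. The $B_L$ and $M_H$ equations now read
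\begin{equation}\label{constraint}
\det\Pi=\tfrac14f_L^2,\qquad H=\Pi\cot\theta,\qquad \cot\theta\equiv\frac{y_Hf_R}{2\mu_H},
\end{equation}
and the $M_\Sigma$ equations determine $\Sigma$.

The other equations are linear in the mesons. Varying $H$ and $\Sigma$ gives $M_H=M_\Sigma=0$, and varying $q_0$ then gives $X_0=0$. Varying the $\rep24$ part of $q_L$ gives $X=0$, and varying $\Pi$ gives $B_L=0$. Finally, varying $q_R$ gives $B_R=0$.

The solutions of Eq.~\eqref{constraint} form a single orbit of the complexified $SU(2)_L$. The point $\Pi=\frac12f_L\mathbf 1$ is invariant under the custodial symmetry $U_\rho=U_L=U_R$. All $D$ terms are components of custodial triplets, so they vanish there. With $SU(2)_L$ gauged there is thus exactly one SUSY vacuum, and it breaks $SU(2)_L\times U(1)_Y\to U(1)_{\rm em}$.\footnote{This counts vacua at finite field values. When the partner of $T_0T_0$ is large, gaugino condensation gives $W\propto\Sigma^{(N-1)/(N+1)}$, so the potential also tends to zero at infinity. This does not destabilize a SUSY vacuum.} For $m_{L,R}/\Lambda\to0$ at fixed couplings we have $\cot\theta\to0$, and the longitudinal $W$ and $Z$ are composite.

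There are no unwanted massless states. Eq.~\eqref{Wmag} has the form $W=M_a\,\mathcal C_a(\varphi)$ with $\varphi=(q,H,\Sigma)$, so the superpotential masses are given by the Dirac matrix $\partial\mathcal C_a/\partial\varphi_i$. We have just shown that $M_a\,\partial\mathcal C_a/\partial\varphi_i=0$ implies $M=0$, so this matrix has maximal rank. The fields $H,\Sigma$ are equal in number to $M_H,M_\Sigma$. There are $4N+12$ components of $q$, and $4N+6$ components of $B_{L},B_R,X,X_0$. Exactly six chiral multiplets are left over. Three are eaten by the $SU(2)_\rho$ gauge bosons, and three by the $W$ and $Z$.

\section{A Model with a Light Higgs}
An isolated vacuum with massive scalars survives any sufficiently small soft SUSY breaking. Realistic soft terms are not small compared to the weak scale, however. In this Section we take $f_R$ large compared to both $f_L$ and the soft terms, and minimize the tree-level potential of the light fields exactly. The $q_R$ condensate preserves electroweak symmetry, so $f_R$ can be several TeV.

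Below $f_R$, the only chiral fields left in this sector are $B_L$ and one bidoublet $\Phi$, with $\Pi=\Phi\sin\theta$ and $H=\Phi\cos\theta$. Up to corrections suppressed by $f_R$,
\begin{equation}\label{Weff}
W_{\rm eff}=\lambda B_L\left(\det\Phi-\tfrac14v_0^2\right)-\tfrac12\mu B_L^2,\qquad
\lambda=y_L\sin^2\theta,\quad v_0=\frac{f_L}{\sin\theta}.
\end{equation}
The first term follows from Eq.~\eqref{Wmag}, and has the form found in Ref.~\cite{fat}. The second is a $U(1)_R$-breaking term that we add along with the soft terms, to prevent the fermion in $B_L$ from becoming light. It is generated by a heavy singlet coupled to $T_LT_L$.

We treat the low-energy soft terms as free parameters. A choice that can be solved in closed form is
\begin{equation}
V_{\rm soft}=m^2\tr\Phi^\dagger\Phi+m_B^2|B_L|^2-\left(\lambda\mu B_L\det\Phi+\xi B_L+{\rm h.c.}\right),
\end{equation}
with $m^2>\mu^2$, $m_B^2\ge0$, and
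\begin{equation}\label{vsoft}
v^2\equiv v_0^2-\frac{4(m^2-\mu^2)}{\lambda^2}>0,\qquad
\xi=\frac{\mu}{\lambda}\left(m^2+m_B^2+\tfrac14\lambda^2v^2\right).
\end{equation}
Define
\begin{equation}
b=B_L-\frac\mu\lambda,\qquad d=\det\Phi-\tfrac14v^2,\qquad E=\tr\Phi^\dagger\Phi-2\re\det\Phi .
\end{equation}
In the sum of $V_{\rm soft}$ and the $F$ terms, the terms linear in $b$ or $d$ cancel, as do the terms that mix them. Dropping a constant, we are left with
\begin{equation}\label{V}
V=\lambda^2|d|^2+\left(m_B^2+\mu^2+\lambda^2\tr\Phi^\dagger\Phi\right)|b|^2+\left(m^2+\mu^2+2\lambda\mu\re b\right)E+V_D ,
\end{equation}
where $V_D\ge0$ is the electroweak $D$-term potential. Since $2|\det\Phi|\le\tr\Phi^\dagger\Phi$, we have $0\le E\le2\tr\Phi^\dagger\Phi$. Using also $\frac12\lambda^2|b|^2+2\lambda\mu\re b\ge-2\mu^2$, we obtain
\begin{equation}
V\ge\lambda^2|d|^2+(m_B^2+\mu^2)|b|^2+(m^2-\mu^2)E .
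\end{equation}
The right-hand side vanishes only for $b=d=E=0$. This means $\Phi=\frac12v\mathbf 1$ up to a gauge transformation, and $V=0$ there. It is therefore the unique global minimum of the low-energy potential. The Hessian is positive apart from gauge directions, so the minimum persists for an open set of soft terms around our choice.

The spectrum can be read from Eqs.~\eqref{Weff} and \eqref{V}. The mode $\Phi=\frac12(v+h)\mathbf 1$ enters the quadratic potential only through $\lambda^2|d|^2$. It does not mix with other scalars, so it has standard-model couplings up to terms of order $v^2/f_R^2$. Its mass is
\begin{equation}
m_h^2=\tfrac12\lambda^2v^2 ,
\end{equation}
which gives $125$~GeV for $v=246$~GeV and $\lambda=0.72$. This is an instance of the alignment known in singlet extensions of the MSSM \cite{align}. The other physical scalars in $\Phi$ have squared masses above $2(m^2+\mu^2)$, and $b$ has squared mass $m_B^2+\mu^2+m_h^2$. Before mixing with gauginos, the fermion masses are $\mu$ and $(\mu^2+m_h^2)^{1/2}$. All these states can be made heavy, at the price of the usual cancellation in Eq.~\eqref{vsoft}.

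\section{Electroweak Corrections}
We now compute $S$ in the model of Section 2. We then identify the feature of the model that is needed for its sign, and comment on the other oblique parameters.

\subsection{The $S$ Parameter}
Couple the $SU(2)_L\times SU(2)_R$ currents to transverse background fields $L^a_\mu$ and $R^a_\mu$ with Euclidean momentum $Q$. The left-right correlator $G$ is defined by
\begin{equation}\label{Sdef}
\mathcal L_{\rm eff}\supset-\tfrac14G(Q^2)\,L\cdot R,\qquad G(0)=v^2,\qquad S=-4\pi G'(0).
\end{equation}
This is the normalization of Ref.~\cite{PT}. At tree level in the magnetic theory, the only field that mixes with $L$ and $R$ is the $SU(2)_\rho$ gauge field $\rho$. We call its coupling $g$.

We need the gauge boson mass terms. Consider a VEV of squared norm $\frac12f_0^2$, with spins $j_i$ under three $SU(2)$ groups with generators $J_i$ and gauge fields $A_i$. Custodial symmetry means that $J_1+J_2+J_3$ annihilates the VEV. It follows that $\avg{J_i^aJ_j^b}=\frac13\delta^{ab}\avg{J_i\cdot J_j}$ and $\sum_j\avg{J_i\cdot J_j}=0$. The mass term is therefore
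\begin{equation}\label{cij}
\frac{f_0^2}{6}\sum_{i<j}c_{ij}(A_i-A_j)^2,\qquad
c_{12}=-\avg{J_1\cdot J_2}=\tfrac12\left(C_1+C_2-C_3\right),
\end{equation}
and similarly for $c_{13}$ and $c_{23}$, with $C_i=j_i(j_i+1)$. For $q_R$ the only nonzero coefficient is $c_{\rho R}=\frac34$. For $q_L$ the spins are $(j_\rho,j_L,j_R)=(\frac12,\frac12,1)$, and
\begin{equation}
c_{\rho R}=c_{LR}=1,\qquad c_{\rho L}=-\tfrac14 .
\end{equation}
The negative coefficient is the origin of our result. It can also be seen directly from Eq.~\eqref{qL} and the identity $\sum_k\tau^k\tau^a\tau^k=-\tau^a$.

The quadratic Lagrangian is then
\begin{equation}
\mathcal L=\frac{Q^2}{2g^2}\rho^2+\frac18\left[\left(f_R^2+\tfrac43f_L^2\right)(\rho-R)^2-\tfrac13f_L^2(\rho-L)^2+\left(\tfrac43f_L^2+v_H^2\right)(L-R)^2\right].
\end{equation}
Here $v_H^2$ is the contribution of the elementary fields, equal to $f_L^2\cot^2\theta$ plus a term of order $f_L^4/\mu_\Sigma^2$ from $\Sigma$. Define
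\begin{equation}
f^2=f_L^2+f_R^2,\qquad x=\frac{f_L^2}{f^2},\qquad a_L=-\frac x3,\qquad a_R=1+\frac x3 .
\end{equation}
Completing the square gives
\begin{equation}\label{square}
\mathcal L=\frac{Q^2}{2g^2}\rho^2+\frac{f^2}{8}\left(\rho-a_LL-a_RR\right)^2+\frac{v^2}{8}(L-R)^2,\qquad
v^2=v_H^2+f_L^2\left(1-\frac x9\right).
\end{equation}
Every term is positive, so there are no ghosts or tachyons. The resonance has mass $m_\rho=\frac12gf$. Integrating it out, we find
\begin{equation}\label{G}
G(Q^2)=v^2-a_La_Rf^2\,\frac{Q^2}{Q^2+m_\rho^2},
\end{equation}
and hence
\begin{equation}\label{Stree}
S_{\rm tree}=\frac{16\pi}{g^2}\,a_La_R=-\frac{16\pi}{9g^2}\,x(3+x)=-\frac{4\pi}{3}\left(1+\frac x3\right)\frac{f_L^2}{m_\rho^2}.
\end{equation}
This is negative for all values of the parameters.

We now show that Eq.~\eqref{Stree} dominates when $\ell=\ln(\Lambda/m_R)$ is large, with $N$, $x$ and $\lambda_{H,\Sigma}(\Lambda)$ held fixed. There are two kinds of correction.

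The first comes from the unknown states at the scale $\Lambda$ and from the fields of mass $\mu_{H,\Sigma}$. These thresholds preserve $SU(2)_L\times SU(2)_R$, and no invariant operator of dimension four mixes two different non-Abelian field strengths. They therefore renormalize the parameters of the magnetic theory, and otherwise contribute to $S$ only through terms suppressed by powers of $f/\Lambda$. For the same reason, loop corrections to $S$ in the magnetic theory are ultraviolet finite once its parameters are renormalized at $m_\rho$.

The second kind comes from these loops. With $u=\ln(\Lambda/Q)$, the magnetic coupling runs as
\begin{equation}\label{grun}
\frac{8\pi^2}{g^2(Q)}=(N-3)\,u+O(\ln u).
\end{equation}
The Yukawa couplings of the light fields obey $8\pi^2\,d\ln y_i^2/d\ln Q=\sum_j\gamma_{ij}y_j^2-3g^2$, with $\gamma_{ij}\ge0$ and $\gamma_{ii}>0$. At large $u$ the ratios $r_i=y_i^2/g^2$ then satisfy
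\begin{equation}
(N-3)\frac{d\ln r_i}{d\ln u}=N-\sum_j\gamma_{ij}r_j .
\end{equation}
The right-hand side is negative for $r_i>N/\gamma_{ii}$, so every $r_i$ is bounded above. The right-hand side is then bounded below, so no $r_i$ falls faster than a power of $u$. Thus the loop expansion parameter is $O(1/\ell)$, and the nonzero masses of the light fields differ from $m_\rho$ by at most powers of $\ell$.

The one-loop term in $S$ is of order $g^0$, and grows at most logarithmically with ratios of masses. (Tadpoles could be enhanced by light propagators, but SUSY forbids a potential that shifts the vacuum.) As in any theory with Nambu-Goldstone bosons, there is also an infrared logarithm. We cut it off at a fixed fraction of $m_\rho$, which plays the role of the reference Higgs mass. We conclude that
\begin{equation}
S=S_{\rm tree}+O(\ln\ell).
\end{equation}
Finally, $m_\rho^2$ equals $m_R\Lambda$ up to powers of $\ell$, so Eq.~\eqref{grun} gives $16\pi^2/g^2(m_\rho)=(N-3)\ell+O(\ln\ell)$. Substituting this in Eq.~\eqref{Stree} yields Eq.~\eqref{main}. The unknown constants in the duality map affect only the subleading term.

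For narrow resonances one usually writes $S=4\pi(F_V^2/m_V^2-F_A^2/m_A^2)$. Our model has no parity symmetry, and a single triplet couples to both currents, with
\begin{equation}
F_V=\frac{m_\rho}{g},\qquad |F_A|=(a_R-a_L)F_V=\left(1+\tfrac23x\right)F_V .
\end{equation}
The first Weinberg sum rule \cite{WSR} would require $F_V>|F_A|$. It does not apply here, because scalars charged under both $SU(2)_L$ and $SU(2)_R$ supply a dimension-two operator in the product of the two currents. We will see in Section 5 that the sum rules can be restored without changing the sign of $S$.

The tree-level result also holds in the model of Section 3. There is only one custodial singlet in each of $q_L$ and $q_R$, so custodially symmetric soft terms can change only the sizes of the two VEVs. Replacing $f_L$ by $v\sin\theta$ gives
\begin{equation}
S_{\rm tree}\simeq-\frac{4\pi}{3}\,\frac{v^2\sin^2\theta}{m_\rho^2}.
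\end{equation}
For example, $m_\rho=3$~TeV and $\sin^2\theta=0.4$ give $S_{\rm tree}\simeq-0.01$, to be compared with the measured $S=-0.04\pm0.10$ \cite{PDG}. This point has $y_L\simeq1.8$, so it is far from the limit of large $\ell$. Its loop corrections, including those from superpartners, need not be small compared to $S_{\rm tree}$.

\subsection{Models with Positive $S$}
One might hope to get the same sign from simpler constituents. Consider any weakly coupled $SU(n)$, $SO(n)$ or $Sp(n)$ gauge theory, electric or magnetic, whose charged scalars are fundamentals or antifundamentals. Gauge singlets and the potential are arbitrary. Suppose that the VEVs give mass to all the gauge bosons and preserve custodial $SU(2)$. We now show that
\begin{quote}
\emph{$S_{\rm tree}\ge0$ if every charged scalar has $j_L=0$, or $j_R=0$, or $j_L=j_R=\frac12$.}
\end{quote}

Arrange the VEVs of the fundamentals, and of the conjugates of the antifundamentals, as the columns of a matrix $\phi$. For $SO(n)$ and $Sp(n)$ we include each field together with its charge conjugate, which only doubles the mass term. A background field along a flavor generator $J$ gives a mass term proportional to $\tr|\rho\phi-\phi J|^2$. Let $\rho(J)$ minimize it. To first order in $Q^2$ we may substitute this solution into the kinetic term of $\rho$, which gives
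\begin{equation}\label{Sgen}
S_{\rm tree}\propto4\tr\rho(J_L^a)\rho(J_R^a)=\tr\rho(V^a)^2-\tr\rho(A^a)^2
\end{equation}
with a positive coefficient. Here $V=J_L+J_R$ and $A=J_L-J_R$. The index $a$ is summed, and we suppress it below.

Choose a color basis in which $\phi\phi^\dagger=s^2$ is diagonal, and write $\phi=sU$. The rows of $U$ with $s_i\ne0$ are orthonormal, and we set the others to zero. Then $P=U^\dagger U$ is a projector in flavor space. Minimizing over all Hermitian $\rho$ gives $s^2\rho+\rho s^2=2\phi J\phi^\dagger$. The solution of least norm is
\begin{equation}\label{rhoJ}
\rho(J)_{ij}=\frac{2s_is_j}{s_i^2+s_j^2}\,(UJU^\dagger)_{ij},
\end{equation}
with the entry taken to vanish if $s_i=s_j=0$.

Custodial symmetry means that $\phi V=\rho\phi$ for some Hermitian $\rho$. Then $\phi^\dagger\phi V$ is Hermitian, so $V$ commutes with $\phi^\dagger\phi$. Consequently $[V,P]=0$ and $[UVU^\dagger,s^2]=0$.

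Eq.~\eqref{rhoJ} lies in the gauge algebra, and so is the minimum we want. For $SU(n)$ this holds because $\tr\rho(J)=\tr PJ=0$ for a custodial triplet $J$. For $SO(n)$ and $Sp(n)$, the doubled mass term is invariant under the involution that defines the algebra, and therefore so is its minimum of least norm.

The prefactor in Eq.~\eqref{rhoJ} is at most 1, and it equals 1 on every nonzero entry of $UVU^\dagger$. Hence
\begin{equation}\label{bounds}
\tr\rho(V)^2=\tr PV^2,\qquad \tr\rho(A)^2\le\tr PAPA .
\end{equation}
Let $P_s$ project on all custodial singlets in flavor space, and split $P$ into $P''=PP_s$ and $P'=P(1-P_s)$. A triplet operator has no matrix elements between singlets, so
\begin{equation}\label{last}
\begin{aligned}
\tr PAPA&=\tr P'AP'A+2\tr P'AP''A\\
&\le\tr P'A(1-P_s)A+2\tr P'AP_sA=\tr P'\left(A^2+AP_sA\right).
\end{aligned}
\end{equation}
On representations with $j_L=0$ or $j_R=0$ we have $A^2=V^2$ and $AP_sA=0$. On the custodial triplet in a bidoublet we have $A^2=AP_sA=1$ and $V^2=2$. In both cases the operator in parentheses equals $V^2$. The right-hand side of Eq.~\eqref{last} is therefore $\tr PV^2$, and Eqs.~\eqref{Sgen} and \eqref{bounds} give $S_{\rm tree}\ge0$.

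The smallest representations that escape this result are $\rep23$ and $\rep32$, so our choice is minimal. They cannot fit into the four $S$-color doublets of Ref.~\cite{LTG}. That theory therefore has $S_{\rm tree}\ge0$ at all custodially symmetric points in the weakly coupled part of its moduli space, for any embedding of $SU(2)_L\times SU(2)_R$. The argument does not apply to the strongly coupled vacua used in Ref.~\cite{LTG}, where the sign is still unknown.

\subsection{The $T$ Parameter}
Both Eq.~\eqref{Wel} and the vacuum preserve custodial symmetry. The strong sector therefore gives $T=U=0$ to all orders in its own couplings. Hypercharge and the top Yukawa coupling violate the symmetry through loops, and the gauge symmetries also allow custodial violation in Eq.~\eqref{Wel}. In the regime of Section 3 the light Higgs fields are doublets and a singlet, so any resulting tree-level shift of $M_W/M_Z$ is suppressed by $v^2/f_R^2$.

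The parameters $W$ and $Y$ of Ref.~\cite{BPRS} follow from the $Q^4$ terms generated by Eq.~\eqref{square}:
\begin{equation}
W=\frac{g_2^2a_L^2M_W^2}{g^2m_\rho^2},\qquad Y=\frac{g_Y^2a_R^2M_W^2}{g^2m_\rho^2}.
\end{equation}
They are of higher order than $\alpha S$ in the standard-model gauge couplings $g_2$ and $g_Y$.

\section{Further Model-building}
Does negative $S$ require the Weinberg sum rules to fail? The argument of Ref.~\cite{ACGR} starts from a correlator $G(Q^2)$ that is positive and falls as a power at large $Q^2$. It then supposes that $G$ falls monotonically. A simple extension of our model has the first two properties but not the third.

Gauge the two flavor $SU(2)$ groups of Section 2 with a weak coupling $e$, and call their gauge fields $A_1$ and $A_2$. Connect each to a new external $SU(2)_L$ or $SU(2)_R$ by a bidoublet $\chi_i$, with a singlet enforcing $\det\chi_i=\frac14F^2$. This adds $\frac18F^2[(L-A_1)^2+(A_2-R)^2]$ to the Lagrangian, and leaves only the three required Nambu-Goldstone multiplets massless. The $2\times2$ kernel for $A_{1,2}$ is
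\begin{equation}
K(Q^2)=\left(\frac{F^2}{4}+\frac{Q^2}{e^2}\right)\mathbf 1+K_0(Q^2).
\end{equation}
Here $K_0$ is obtained by integrating $\rho$ out of Eq.~\eqref{square}. It is bounded and positive semidefinite, and its off-diagonal entry is $-\frac14G$. Integrating out $A_{1,2}$ gives the new tree-level correlator
\begin{equation}
\tilde G(Q^2)=\frac{F^4}{16}\,\frac{G(Q^2)}{\det K(Q^2)} .
\end{equation}
This is positive and falls as $1/Q^4$, so the resonances obey both sum rules. On the other hand, $\tilde G'(0)\to G'(0)$ as $F\to\infty$, so $S$ is negative for large enough $F$. The two sum rules and the positivity of the correlator therefore do not fix the sign of $S$, even in a renormalizable theory. The couplings added in this variant are not asymptotically free.

The masses $m_{L,R}$ of Section 2 can themselves be generated dynamically, in the manner of Ref.~\cite{retro}. Add an $SU(2)$ gauge theory with four doublets, whose six mesons obey the quantum constraint $\sum_in_i^2=\Lambda'^4$ \cite{deform}. Introduce singlets $Z_0,\dots,Z_6$, replace $m_{L,R}$ by $\kappa_{L,R}Z_0$, and take
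\begin{equation}
\Delta W=\sum_{i=1}^5Z_in_i+Z_6\left(n_6-Z_0^2\right).
\end{equation}
The $Z_{1},\dots,Z_6$ equations give $Z_0^4=\Lambda'^4$. For each of the four roots the analysis of Section 2 applies, and gives $\avg{TT}=0$. The remaining equations then set $Z_1=\dots=Z_6=0$. This version has no dimensionful parameter in its superpotential, like the second model of Ref.~\cite{LTG}. It does not explain why the resulting scales are close to the soft masses.

We have not found a way to keep perturbative unification. For $N=4$, the one-loop beta function coefficients above $\Lambda$ are $28$ for $SU(2)_L$ and $114$ for hypercharge, compared with $1$ and $11$ in the MSSM. The hypercharge Landau pole then lies only about two decades above $\Lambda$. For the measured gauge couplings $\Lambda$ cannot be arbitrarily large, and the unbounded growth in Eq.~\eqref{main} is a property of the strong sector by itself.

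\section{Conclusions}
Strong supersymmetric dynamics can break electroweak symmetry with a negative $S$ parameter. We have shown this in an asymptotically free theory with a unique, custodially symmetric SUSY vacuum, where the leading contribution to $S$ is fixed by group theory and a one-loop beta function. Scalar constituents alone are not enough to reverse the sign at leading order. In SUSY QCD the condensate must involve a representation at least as large as $\rep23$, which makes the vector resonance couple to the left and right currents with opposite signs.

With a hierarchy between its two condensates and suitable soft terms, the model has a standard-model-like Higgs of the observed mass at tree level. It then predicts a triplet of vector resonances that mix mainly with hypercharge, and doubly charged composites in the $\rep24$. We have not derived the soft terms from a mediation mechanism, computed the finite loop corrections, or studied collider and cosmological bounds. These are needed to decide how light the resonances can be.

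\end{document}
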